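\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\overline\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniqueness sets and zero sets in Reinhardt domains]{Sets of uniqueness and zero sets for the weighted Nevanlinna classes of pseudoconvex Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the divisors of uniqueness for the weighted Nevanlinna classes $N_\alpha$, $\alpha>0$, of every smoothly bounded pseudoconvex complete Reinhardt domain in $\C^n$. A divisor is contained in the divisor of a nonzero function of $N_\alpha$ if and only if it satisfies the Blaschke condition. Neither convexity nor finite type is assumed. The words ``contained in'' cannot be replaced by ``equal to'', even in $\C^2$. For domains defined by a sum of squares of monomials, we find the necessary and sufficient condition on the exponents under which they can. When it fails, the optimal size condition for zero sets has exactly one more logarithm.
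\end{abstract}

\maketitle

\section{Introduction}

One of the main purposes of $L^1$ estimates for the $\db$-equation is to describe the zeros of holomorphic functions of given growth. In strictly pseudoconvex domains, G. Henkin \cite{Hen} and H. Skoda \cite{Sko76} showed that, apart from a topological condition, the Blaschke condition characterizes the divisors of the Nevanlinna class. The weighted classes were treated in \cite{DH}.

For weakly pseudoconvex domains, this theorem has been extended one class at a time: to complex ellipsoids \cite{BC}, to domains of finite type in $\C^2$ \cite{CNS}, to convex domains of finite type \cite{BCD,Cum,DM}, and to some convex domains of infinite type in $\C^2$ \cite{KR}. P. Charpentier, Y. Dupain and M. Mounkaila reached the lineally convex domains of finite type, for the Nevanlinna class in \cite{CDM14} and for the weighted classes in \cite{CDM16}.

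In these finite type classes, each point near the boundary has a polydisc which reflects the geometry of the domain. Such polydiscs need not exist for very simple domains of finite type in $\C^3$, as G. Herbort's example \cite{Her} shows. Moreover, Y.-H. Du \cite{Du} recently proved that sup-norm estimates for $\db$ can fail under finite type. One is thus led to ask what the Blaschke condition characterizes outside these classes.

We answer this question for the weighted classes of all smoothly bounded pseudoconvex complete Reinhardt domains: it characterizes the divisors which are \emph{not sets of uniqueness}. Whether it also characterizes the zero sets depends on the domain. For sums of squares of monomials we decide exactly when it does. This gives the weighted Henkin--Skoda theorem on new domains, among them the Reinhardt version of Herbort's example.

The model for these results is the theory of entire functions of integer order. There, by Lindel\"of's theorem \cite{Lev}, zero sets must satisfy a cancellation condition besides a size condition. The cancellation can be restored by adding zeros, as in the work of L. Rubel and B. Taylor \cite{RT} and J. Miles \cite{Mil} (see \cite{Sko72} for $\C^n$). We borrow this idea and the use of Fourier coefficients of $\log|f|$.

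To carry it out, we construct a one-parameter family of Berndtsson--Andersson kernels \cite{BA,And} from a self-concordant barrier \cite{NN} of the logarithmic image of the domain. The derivative in the parameter is a superposition of holomorphic functions. Each of them is corrected by a plurisubharmonic version of the Weierstrass factor of genus one.

\section{Notations and main results}

The following notations are fixed for the whole paper.
\begin{itemize}
\item $\Omega\subset\C^n$ is a bounded pseudoconvex complete Reinhardt domain with $\mathcal C^\infty$ boundary, $\delta$ is the distance to $\partial\Omega$, $g$ is the gauge of $\Omega$, and $\rho=1-g$. The radial field is transversal to $\partial\Omega$, so $\rho\simeq\delta$.
\item $\lambda$ is the Lebesgue measure and $\mu_\alpha=\rho^{\alpha-1}\lambda$ for $\alpha>0$. The measure $\mu_0$ on $\partial\Omega$ is defined by $d\lambda(r\zeta)=r^{2n-1}dr\,d\mu_0(\zeta)$. It is comparable to the surface measure. We write $\mu$ for $\mu_\alpha$.
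\item $N_\alpha$ is the class of holomorphic $f$ with $\sup_{r<1}\int\log^+|f(rz)|\,d\mu_\alpha<\infty$. So $N_0$ is the Nevanlinna class, and for $\alpha>0$ the condition is $\int_\Omega\log^+|f|\,\delta^{\alpha-1}d\lambda<\infty$.
\item Divisors are effective, and $\lambda_X$ is the area measure of the divisor $X$, with multiplicities. The Blaschke condition is
\begin{equation}
\int\delta^{1+\alpha}d\lambda_X<\infty.\tag{$B_\alpha$}
\end{equation}
By Green's formula, it holds for the divisor of any nonzero $f\in N_\alpha$.
\end{itemize}

Our main result is the converse of this last fact, in the following form.

\begin{thm}\label{thm:main}
Let $\alpha>0$. A divisor $X$ in $\Omega$ satisfies $(B_\alpha)$ if and only if there exists $F\in N_\alpha$, $F\not\equiv0$, whose divisor is $\geq X$.
\end{thm}

Multiplying by such an $F$ to remove the poles, we get Nevanlinna's quotient theorem.

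\begin{cor*}
Let $\alpha>0$. A meromorphic function $f$ in $\Omega$ is a quotient of two functions of $N_\alpha$ if and only if $\log^+|f|\in L^1(\mu_\alpha)$ and its polar divisor satisfies $(B_\alpha)$.
\end{cor*}

Prescribing the divisor exactly costs at most one logarithm.

\begin{thm}\label{thm:log}
Let $\alpha>0$. If $\int\delta^{1+\alpha}\log(e+1/\delta)\,d\lambda_X<\infty$, then $X$ is the divisor of a function of $N_\alpha$.
\end{thm}

Now let $\A\subset\mathbb N^n\setminus\{0\}$ be a finite set containing a multiple of each vector $e_j$ of the canonical basis. The domain
\[
\Omega_\A=\Big\{\sum_{a\in\A}|z^a|^2<1\Big\}
\]
has real analytic boundary and is of finite type. Put $\one=(1,\dots,1)$ and $\A(y,c)=\{a\in\A: a\cdot y\leq c\}$. We call $\A$ \emph{resonant} if there are $c\geq0$ and $y\in[0,\infty)^n$, with at least one zero coordinate, such that:
\begin{itemize}
\item every variable occurs in some monomial $z^a$ with $a\in\A(y,c)$;
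\item $\one$ is not in the linear span of $\A(y,c)$.
\end{itemize}

\begin{thm}\label{thm:class}
Let $\Omega=\Omega_\A$.
\begin{enumerate}
\item If $\A$ is not resonant and $\alpha>0$, then $(B_\alpha)$ characterizes the divisors of the nonzero functions of $N_\alpha$.
\item If $\A$ is resonant, let $\alpha\geq0$ and let $\ell\geq1$ be nonincreasing with $\ell(\delta)=o(\log(1/\delta))$ as $\delta\to0$. Then there is a hypersurface $X$ with $\int\delta^{1+\alpha}\ell(\delta)\,d\lambda_X<\infty$ which is not the zero set of any function of $N_\alpha$.
\end{enumerate}
\end{thm}

For instance, let $p,q\geq1$, $p+q<m$, and consider
\[
|z_1|^2+|z_2|^{2m}+|z_2^pz_3^q|^2+|z_3|^{2m}<1 .
\]
Case (1) occurs exactly when $p=q$. For $p\neq q$, take $y=(0,1,1)$ and $c=p+q$.

In $\C^2$ no $\A$ is resonant, in agreement with \cite{CNS}. The finite type hypothesis of that paper cannot be dropped:

\begin{thm}\label{thm:C2}
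There is a domain $\Omega\subset\C^2$ as above, strictly pseudoconvex except along one circle, with the following property. For every $\alpha\geq0$, some hypersurface satisfies $(B_\alpha)$ and is not the zero set of any function of $N_\alpha$.
\end{thm}

The positive results rest on two $L^1$ estimates. On $\Omega^*=\Omega\cap\{z_1\cdots z_n\neq0\}$ write $z_j=e^{w_j}$, $w=x+i\vartheta$. Then $w$ ranges over a tube $\T=\omega+i\R^n$. The set $\omega$ is convex, its coordinates are bounded above, and it is stable under decreasing any coordinate. The function $\rho$ is concave on $\omega$. With $t(w)=w_1+\dots+w_n$ we have $d\lambda(z)=e^{2t(x)}d\lambda(w)$. Consider the Macbeath region of $x$ and its truncation,
\[
M^0_x=\{p\in\R^n: x\pm p\in\omega\},\qquad M^1_x=\{p\in M^0_x:|t(p)|<1\},
\]
and for $b\in\{0,1\}$ put
\[
|\db v|_b=\sup_{p\in M^b_x}\Big|\sum_j p_j\,\partial v/\partial\overline w_j\Big|.
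\]
We call a function \emph{symmetric} if it is unchanged when any $z_j$ is multiplied by $e^{2\pi i/3}$.

\begin{prop}\label{prop:est}
Let $\alpha>0$ and $v\in\mathcal C^\infty(\overline\Omega)$. With $C=C(n,\alpha)$:
\begin{enumerate}
\item there is $h$ holomorphic on $\Omega^*$ with $\int|v-h|\,d\mu\leq C\int|\db v|_0\,d\mu$;
\item if $v$ is symmetric, there is $\psi$ plurisubharmonic on $\Omega$ with
\[
\int|2\re v+\psi|\,d\mu\leq C\int|\db v|_1\,d\mu.
\]
\end{enumerate}
\end{prop}

The truncated norm $|\cdot|_1$ is the one which the Blaschke condition always controls.

\section{Proofs of theorems \ref{thm:main} and \ref{thm:log}}

In this section $\alpha>0$.

\subsection{Proof of Proposition \ref{prop:est}}

Since $\omega$ contains no line, it has a self-concordant barrier \cite[Theorem 2.5.1]{NN}. This is a smooth convex function $\phi$, tending to $+\infty$ at $\partial\omega$, such that $|p|_x^2=D^2\phi(x)[p,p]$ is positive definite and, with $A=A(n)$,
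\[
|D\phi(x)[p]|\leq\sqrt A\,|p|_x,\qquad|D^3\phi(x)[p,p',p'']|\leq2|p|_x|p'|_x|p''|_x .
\]
We use three standard consequences \cite[Sections 4.1 and 4.2]{Nes}. The ball $\{|p|_x<1\}$ is contained in $M_x^0$ and, for $x,y\in\omega$ and $r=|y-x|_x$,
\[
D\phi(x)[y-x]\leq A,\qquad(D\phi(y)-D\phi(x))[y-x]\geq\frac{r^2}{1+r}\geq r-1 .
\]
Let $\xi,x\in\omega$ have midpoint $x'$. Applying the first inequality to $(x',x)$ and the second to $(\xi,x')$ gives
\begin{equation}\label{eq:barrier}
|x-\xi|_\xi\leq2A+2+D\phi(\xi)[\xi-x].
\end{equation}

Let $w=x+i\vartheta$ and $\zeta=\xi+i\eta$ be in $\T$, and let $\tau=\zeta-w$. Extend $|\cdot|_\xi$ to a Hermitian norm on $\C^n$. Extend $D\phi$ and $D^2\phi$ by complex linearity and put
\[
\Lambda=2A+4+D\phi(\xi)[\tau],\qquad
\Phi=(2A+4)^{-2}\big(\Lambda^2-\tfrac14D^2\phi(\xi)[\tau,\tau]\big).
\]

\begin{lem}\label{lem:Phi}
We have $|\Phi|\gtrsim1+|\tau|_\xi$.
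\end{lem}

\begin{proof}
Use real linear coordinates in which $D^2\phi(\xi)$ is the identity. Let $Q(Z)=Z_0^2-Z_1^2-\dots-Z_n^2$ and $Z=(\Lambda,\tau/2)=Z'+iZ''$. By \eqref{eq:barrier}, $Z'_0\geq2+|x-\xi|_\xi$, so $Q(Z')\simeq|Z'|^2\geq4$.

Write $Z''=cZ'+Y$ with $Y$ orthogonal to $Z'$ for $Q$. Then $|Y_0|\leq\frac12|(Y_1,\dots,Y_n)|$, so $-Q(Y)\simeq|Y|^2$. We have $Q(Z)=(1+ic)^2Q(Z')-Q(Y)$. Dividing by $1+ic$ and taking real parts,
\[
|Q(Z)|\geq|1+ic|\,Q(Z')+\frac{|Q(Y)|}{|1+ic|}\gtrsim|Z'|\big(|1+ic||Z'|+|Y|\big)\gtrsim|Z|.\qedhere
\]
\end{proof}

Fix $b\in\{0,1\}$. Vectors and forms at $\zeta$ will be measured in the Hermitian metric
\[
\|p\|^2=|p|_\xi^2+b\,|t(p)|^2,
\]
whose matrix is $(m_{jk}(\xi))$ and whose determinant is $J(\xi)$. Its real unit ball lies in $M^b_\xi$, so $\|\db v\|\lesssim|\db v|_b$.

\begin{lem}\label{lem:schur}
If $0\leq k\leq2n-1$ and $N'$ is large, depending on $n$ and $\alpha$, then
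\[
\int_\T J(\xi)\|\tau\|^{-k}(1+\|\tau\|)^{-N'}\rho(x)^{\alpha-1}d\lambda(w)\lesssim\rho(\xi)^{\alpha-1}.
\]
\end{lem}

\begin{proof}
A real linear change of variables makes $\|\cdot\|$ Euclidean and $J(\xi)=1$. For $R\geq1$, the convex set $K=\omega\cap\{\|x-\xi\|<R\}$ contains the unit ball centered at $\xi$. Let $\pi$ be the gauge of $K-\xi$. Concavity gives, on $K$,
\[
(1-\pi(x-\xi))\rho(\xi)\leq\rho(x)\leq(1+R)\rho(\xi).
\]
Hence $\int_K\rho^{\alpha-1}dx\lesssim R^{n+\alpha}\rho(\xi)^{\alpha-1}$, and $\rho(x)\simeq\rho(\xi)$ if $\|\tau\|\leq1/2$. It remains to sum over dyadic shells.
\end{proof}

We recall the formula of \cite{BA} in the form of \cite{And}. Let $\iota$ be the interior product with $2\pi i\sum\tau_j\partial/\partial\zeta_j$, and let $\nabla=\iota-\db_\zeta$. A \emph{weight} is a smooth form $G=G_0+\dots+G_n$, with $G_k$ of bidegree $(k,k)$ in $\zeta$, such that $\nabla G=0$ and $G_0=1$ at $\zeta=w$. Products of weights are weights. If $q$ is a $(1,0)$-form and $F$ is holomorphic on the range of $\iota q$, with $F(0)=1$, then
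\[
F(\nabla q)=\sum_k F^{(k)}(\iota q)(-\db q)^k/k!
\]
is a weight. Take $\sigma=\sum m_{jk}(\xi)\overline\tau_jd\zeta_k$, so that $\iota\sigma=2\pi i\|\tau\|^2$, and put $B=\sum_{k=1}^n\sigma\wedge(\db\sigma)^{k-1}/(\iota\sigma)^k$. For smooth $V$ with compact support in $\T$, the formula is
\begin{equation}\label{eq:BA}
V(w)=\int VG_n-\int\db V\wedge(B\wedge G)_{n,n-1}.
\end{equation}

We now choose the weights. We have $\Phi=1+\iota q$, where
\[
q=\frac{1}{2\pi i(2A+4)^2}\sum_j\Big((4A+8+D\phi[\tau])\phi_j-\tfrac14\sum_k\phi_{jk}\tau_k\Big)d\zeta_j .
\]
Let $\chi:\R\to[-1,1]$ be smooth and equal to the sign function outside $(-1,1)$. For $s\in\R$ and a large integer $N=N(n,\alpha)$, put
\[
q_s=-\frac b{8\pi i}\chi(t(\xi)-s)\sum_jd\zeta_j,\qquad
\Sigma(y)=\Big(\frac{\sinh(y/4N)}{y/4N}\Big)^N,
\]
\[
G^s=\Sigma(b\,t(\tau))\,(1+\nabla q)^{-N}\wedge e^{\nabla q_s}.
\]
This is a weight which is holomorphic in $w$ and depends only on $s$, $\xi$ and $\tau$.

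The bounds on the derivatives of $\phi$ give $\|\db q\|\lesssim1+|\tau|_\xi$ and $\|\db\sigma\|\lesssim1+\|\tau\|$. The forms $\db q_s$ and $\partial_sq_s$ are bounded, and $|\Sigma(y)|\lesssim(1+|y|)^{-N}e^{|\re y|/4}$. With Lemma \ref{lem:Phi} we obtain
\begin{equation}\label{eq:kernel}
\|G^s\|\lesssim E_s(1+\|\tau\|)^{-N},\qquad\|B\|\lesssim\|\tau\|^{1-2n}(1+\|\tau\|)^{2n},
\end{equation}
where, with $y=t(\xi)-t(x)$,
\[
E_s=\exp\Big(\frac b4\big(|y|-y\,\chi(t(\xi)-s)\big)\Big).
\]
Thus $E_s\leq e^{b|y|/2}$ for all $s$. The point of the construction is that $E_s\lesssim1$ when $s=t(x)$.

Formula \eqref{eq:BA} holds for $V=e^{2t(\zeta)}v$, although its support is not compact. Indeed, let $w$ stay in a compact set. Adding the inequalities \eqref{eq:barrier} for $x+p$ and $x-p$, with $p$ small, shows that $J(\xi)\lesssim(1+\|\tau\|)^{2n}$. Since the coordinates are bounded above on $\omega$, we also have
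\[
|p|\lesssim(1+|\xi|)\|p\|,\qquad|\xi|\lesssim1+|t(\xi)|,\qquad|V|+\|\db V\|\lesssim(1+|\xi|)e^{2t(\xi)}.
\]
Cut off with $\chi_0(\phi(\xi)-R)\chi_0(|\zeta|-R)$, where $\chi_0=(1-\chi)/2$. The differential of this function has norm $\lesssim1+|\xi|$. By \eqref{eq:kernel}, dominated convergence applies as $R\to\infty$.

Define
\[
h_s(w)=e^{-2t(w)}\int_\T VG^s_n .
\]
This function is holomorphic and has the imaginary periods of $v$. Insert \eqref{eq:kernel} in \eqref{eq:BA} with $s=t(x)$, and integrate over a period. Lemma \ref{lem:schur} gives
\begin{equation}\label{eq:diag}
\int|v(w)-h_{t(x)}(w)|\,d\mu\lesssim\int|\db v|_b\,d\mu .
\end{equation}
For $b=0$, $h_s$ does not depend on $s$, and (1) is proved.

\begin{proof}[Proof of (2) of Proposition \ref{prop:est}]
Take $b=1$ and $\Gamma=\frac{2\pi i}3\mathbb Z^n$. We have $\partial_sG^s=\nabla(\partial_sq_s\wedge G^s)$. Integrating by parts, with the same cutoffs, we get
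\[
\partial_sh_s(w)=e^{-2t(w)}\int_\T\db V\wedge\partial_sq_s\wedge G^s_{n-1}=\int_{\T/\Gamma}a_{s,\zeta}(w)\,d\lambda(\zeta).
\]
Here $a_{s,\zeta}$ is obtained by summing the integrand, factor $e^{-2t(w)}$ included, over $\zeta+\Gamma$. It is holomorphic and $\Gamma$-periodic in $w$, and it vanishes unless $|s-t(\xi)|\leq1$.

Let $\nu=\nu(\xi)$ be the number of $m\in\Gamma$ with $\|m\|\leq1$, and let $D=\min_{m\in\Gamma}\|\tau+m\|$. A ball of radius $R\geq1$ contains at most $CR^n\nu$ points of $\Gamma$. Therefore \eqref{eq:kernel} gives
\begin{equation}\label{eq:atom}
|a_{s,\zeta}(w)|\lesssim c_{s,\zeta}\,(1+D)^{n-N}e^{-2y+|y|/2},
\end{equation}
where now $y=t(x)-s$ and $c_{s,\zeta}=e^{-2s}\nu J(\xi)\|\db V(\zeta)\|$. On the other hand, $\|\tau+m\|\leq D+1$ for at least $\nu$ values of $m$. So Lemma \ref{lem:schur} gives
\begin{equation}\label{eq:period}
\int_{\T/\Gamma}\nu J(\xi)(1+D)^{(n-N)/2}\rho(x)^{\alpha-1}d\lambda(w)\lesssim\rho(\xi)^{\alpha-1}.
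\end{equation}

We next cross the coordinate hyperplanes. Let $f$ be holomorphic and symmetric on $\Omega^*$, and in $L^1(e^{t/2}\mu)$. The exponents of its Laurent series are multiples of $3$ and are $>-5/2$. So $f$ extends to $\Omega$, and its norm in $L^1(e^{t/2}\mu)$ controls it on compact sets.

Now $e^{|t(x)-t(\xi)|/2}\lesssim e^{-t(x)/2}e^{-t(\xi)/2}$. Hence Lemma \ref{lem:schur} shows that $h_s\in L^1(e^{t/2}\mu)$, and \eqref{eq:atom} and \eqref{eq:period} show that
\[
\iint\|a_{s,\zeta}\|_{L^1(e^{t/2}\mu)}\,ds\,d\lambda(\zeta)\lesssim\int|\db v|_1e^{-t/2}d\mu<\infty .
\]
Thus $h_s$ and $a_{s,\zeta}$ are holomorphic in $\Omega$, and $\iint\sup_K|a_{s,\zeta}|<\infty$ for every compact $K\subset\Omega$.

For large $s$, $h_s$ is a fixed function $h_\infty$, and
\[
h_{t(x)}(w)=h_\infty(w)-\iint_{s>t(x)}a_{s,\zeta}(w)\,ds\,d\lambda(\zeta).
\]
Consider the smooth subharmonic function on $\C$
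\[
\Psi(a)=\re a+\tfrac12\log\big(|1-a|^2+|a|^2\big).
\]
It satisfies
\[
|\Psi(a)|\lesssim\min(|a|,|a|^2),\qquad|\Psi(a)-\re a|\lesssim|a|^{1/2}.
\]
Omitting the terms with $c_{s,\zeta}=0$, define
\[
\psi=-2\re h_\infty+2\iint c_{s,\zeta}\,\Psi\big(a_{s,\zeta}/c_{s,\zeta}\big)\,ds\,d\lambda(\zeta).
\]
The integral converges locally uniformly, so $\psi$ is plurisubharmonic in $\Omega$. Dropping the indices,
\[
2\re h_{t(x)}+\psi=2\iint\big(c\,\Psi(a/c)-1_{\{y<0\}}\re a\big)\,ds\,d\lambda(\zeta).
\]
The integrand is $O(c|a/c|^2)$ if $y\geq0$, and $O(c|a/c|^{1/2})$ if $y<0$. In both cases \eqref{eq:atom} bounds it by a constant times
\[
c\,e^{-2y}(1+D)^{(n-N)/2}=e^{-2t(x)}\nu J(\xi)\|\db V(\zeta)\|(1+D)^{(n-N)/2}.
\]
Integrate in $w$ using \eqref{eq:period}, then over $|s-t(\xi)|\leq1$, then in $\zeta$. We get
\[
\int|2\re h_{t(x)}+\psi|\,d\mu\lesssim\int|\db v|_1\,d\mu,
\]
and \eqref{eq:diag} finishes the proof.
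\end{proof}

\subsection{Estimates for plurisubharmonic functions}

For $x\in\omega$ let
\[
s_j(x)=\sup\{s:x+se_j\in\omega\},\qquad S=1+\sum_js_j,\qquad\kappa(x)=1+\sup_{p\in M^0_x}|t(p)|.
\]
The functions $s_j$ and $S$ are positive and concave. A line parallel to $e_j$ will be parametrized by $s=s_j\in(0,\infty)$. On it, $\mu$ has density proportional to $e^{-2s}\rho(s)^{\alpha-1}$, and concavity gives
\begin{equation}\label{eq:line}
(s'/s)\rho(s)\leq\rho(s')\leq\rho(s)\qquad(0<s'\leq s).
\end{equation}

Let $u$ be smooth and plurisubharmonic near $\overline\Omega$, and let $U(x)$ be its mean in $\vartheta$. Then $U$ is convex and nondecreasing in each variable. Put $H_b(x)=\sup_{p\in M_x^b}D^2U(x)[p,p]$. The next lemma replaces the Malliavin-type conditions of \cite{Sko76,BCD}.

\begin{lem}\label{lem:CLN}
If $\Theta$ is a product of real powers of $S$ and $\log(e/\rho)$, then
\[
\int H_1\Theta\,d\mu\lesssim\int|U|\Theta\,d\mu,\qquad\int H_0\Theta\,d\mu\lesssim\int|U|\kappa^2\Theta\,d\mu .
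\]
\end{lem}

\begin{proof}
If $x\in y+\frac12M^0_y$, convexity gives $\frac12M^0_y\subset M^0_x\subset\frac32M^0_y$. So $\rho$, $\Theta$ and $\kappa$ have comparable values at $x$ and $y$.

By John's theorem there is a cutoff function $\chi_y\geq0$, equal to $1$ on $y+\frac14M^0_y$ and supported in $y+\frac12M_y^0$, whose first and second derivatives along $M^0_y$ are bounded by $C(n)$. For $p\in\overline{M^0_y}$, two integrations by parts against $\chi_ye^{2t}$ give
\[
\int_{y+\frac14M^0_y}D^2U[p,p]\,e^{2t}dx\lesssim(1+|t(p)|)^2\int_{y+\frac12M^0_y}|U|e^{2t}dx .
\]
Sum over the semi-axes $p$ of the John ellipsoid of $M^b_y$. This replaces $D^2U[p,p]$ by $H_b$, and the factor on the right by $1$ if $b=1$ and by $\kappa(y)^2$ if $b=0$.

Now multiply by $\Theta(y)\rho(y)^{\alpha-1}/\mathrm{vol}(M_y^0)$ and integrate in $y$. A given $x$ occurs on the left for all $y\in x+\frac18M^0_x$, and on the right only for $y\in x+M^0_x$. The lemma follows.
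\end{proof}

From now on, $L$ is either $1$ or $\log(e/\rho)$, and $K=2+|\alpha-1|$.

\begin{lem}\label{lem:apriori}
Let $u$ be as above.
\begin{enumerate}
\item If $u$ is symmetric, there is a plurisubharmonic $\psi$ on $\Omega$ with
\[
\int|u(z)-u(z/e)+\psi(z)|\,d\mu\lesssim\int|U|\,d\mu .
\]
\item If $\kappa\lesssim SL$ on $\omega$, there is a pluriharmonic $\psi$ on $\Omega$ for which the left side is $\lesssim\int|U|S^KL\,d\mu$. Here $u$ need not be symmetric.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
v(z)=\int_0^1\Big(\sum_j z_j\frac{\partial u}{\partial z_j}\Big)(e^{-r}z)\,dr,
\]
so that $2\re v=u(z)-u(z/e)$. Apply the Cauchy--Schwarz inequality to the Levi form of $u$ and then in $\vartheta$. For $p\in\R^n$, the mean in $\vartheta$ of $|\sum p_j\partial v/\partial\overline w_j|$ is at most
\begin{equation}\label{eq:CS}
\int_0^1\big(D^2U[\one,\one]\,D^2U[p,p]\big)^{1/2}(x-r\one)\,dr .
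\end{equation}
We combine this with three elementary facts.
\begin{itemize}
\item The sets $M^b_x$ and the numbers $s_j(x)$ increase when $x$ is replaced by $x-r\one$.
\item For $\Xi\geq0$, we have $\int\!\int_0^1\Xi(x-r\one)\,dr\,d\mu\lesssim\int\rho\,\Xi\,d\mu$, by integration along rays.
\item Since $\rho\leq-\log g$, we have $\rho\one/n\in\overline{M^1_x}$. Hence $\rho^2D^2U[\one,\one]\lesssim H_1$.
\end{itemize}
Using \eqref{eq:CS} for the semi-axes of the John ellipsoid of $M^b_x$, we find
\[
\int|\db v|_b\,d\mu\lesssim\int(H_1H_b)^{1/2}d\mu .
\]
For $b=1$, Lemma \ref{lem:CLN} and (2) of Proposition \ref{prop:est} give (1).

For $b=0$, the right side is at most
\[
\Big(\int H_1L\,d\mu\Big)^{1/2}\Big(\int H_0L^{-1}d\mu\Big)^{1/2}\lesssim\int|U|S^2L\,d\mu .
\]
By (1) of Proposition \ref{prop:est}, the same bound holds for $\|v-h\|_{L^1(\mu)}$, with $h$ holomorphic on $\Omega^*$. As $h$ is locally integrable in $\Omega$, its Laurent exponents are $\geq-1$.

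Let $\Pi_j$ be the projection on the frequency $-1$ in $\vartheta_j$. It is a contraction of $L^1(\mu)$. The function $h'=\prod_j(I-\Pi_j)h$ is holomorphic in $\Omega$, and in $L^1(\mu)$
\[
\|v-h'\|\leq2^n\Big(\|v-h\|+\sum_j\|\Pi_jv\|\Big).
\]
We take $\psi=-2\re h'$. It remains to estimate $\|\Pi_jv\|$.

Let $f_j=\partial v/\partial\overline w_j$. Since $v$ is bounded and $(\partial_{x_j}+1)\Pi_jv=2\Pi_jf_j$,
\[
\Pi_jv(w)=2\int_0^\infty e^{-r}\Pi_jf_j(w-re_j)\,dr .
\]
By \eqref{eq:line}, $\int_0^se^{-s'}\rho(s')^{\alpha-1}ds'\lesssim(1-e^{-s})(1+s)\rho(s)^{\alpha-1}$. Fubini's theorem, \eqref{eq:CS} and the three facts above then give
\begin{align*}
\|\Pi_jv\|&\lesssim\int(e^{s_j}-1)(1+s_j)|f_j|\,d\mu\\
&\lesssim\Big(\int H_1S^Kd\mu\Big)^{1/2}\Big(\int(e^{s_j}-1)^2(1+s_j)^{2-K}\,\partial^2_{x_j}U\,d\mu\Big)^{1/2}.
\end{align*}
Lemma \ref{lem:CLN} bounds the first integral. On each line parallel to $e_j$, the second is, by \eqref{eq:line} and up to the constant factor in the density,
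\[
\lesssim\int_0^1s^2\rho^{\alpha-1}U''ds+\rho(1)^{\alpha-1}\int_1^\infty U''ds .
\]
As $U$ is convex and nonincreasing in $s$, we have
\[
\int_r^{2r}U''\lesssim r^{-2}\int_{r/2}^{4r}|U|,\qquad\int_1^\infty U''\leq-U'(1)\lesssim\int_{1/2}^1|U|.
\]
So the second integral is $\lesssim\int|U|\,d\mu$, which proves (2).
\end{proof}

\subsection{End of the proofs}\label{sec:end}

Assume $\int\rho^{1+\alpha}L\,d\lambda_X<\infty$. Since $\Omega$ is pseudoconvex and contractible, $X$ is the divisor of a holomorphic function $f_0$. For Theorem \ref{thm:main}, we take $L=1$ and replace $f_0$ by the product of its $3^n$ rotations by cube roots of unity. This enlarges $X$ and preserves $(B_\alpha)$. Let $u=\log|f_0|$, and let $U$ be its mean in $\vartheta$.

Being convex, $U$ satisfies $U\geq-C(1+|x|)$. Also $S\lesssim1+|x|$, and $(1+|x|)^kL\in L^1(\mu)$ for every $k$.

We claim that $\int U^+L\,d\mu<\infty$. For $\zeta\in\partial\Omega$ with no zero coordinate, let $\varphi(r)$ be the value of $U$ at $e^r\zeta$. This function is convex, and is $\leq C$ for $r\leq-1$. So for $-2<r<0$,
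\[
\varphi(r)\leq C+C|\varphi(-2)|+\int_{-2}^r|r'|\,d\varphi'(r').
\]
Integrating against $L\,d\mu$, we get
\[
\int U^+L\,d\mu\lesssim1+\int\rho^{1+\alpha}L\,D^2U[\one,\one]\,d\lambda .
\]
As measures in $z$, $D^2U[\one,\one]\lesssim\Delta_zU$, and $\Delta_zU$ is the mean of the rotations of $2\pi\lambda_X$. The claim follows.

Let $u_r(z)=(u*\chi_\varepsilon)(rz)$, where $\chi_\varepsilon$ is a radial mollifier, and let $U_r$ be its mean in $\vartheta$. Choose $\varepsilon=\varepsilon(r)\to0$ so small that $u_r$ is defined near $\overline\Omega$ and $\int U_r^+L\,d\mu\leq\int U^+L\,d\mu+1$. As $r\to1$, $u_r\to u$ in $L^1_{\mathrm{loc}}$, and $U_r\geq-C(1+|x|)$.

On a line parallel to $e_j$, the function $U_r^+L$ is nonincreasing in $s$. Comparing $s\geq1$ with $s\in[\frac12,1]$ by \eqref{eq:line}, we get
\[
\int U_r^+(1+s_j)^KL\,d\mu\lesssim\int U_r^+L\,d\mu .
\]
Hence $\int|U_r|S^KL\,d\mu$ stays bounded as $r\to1$.

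Let $\psi_r$ be the function associated with $u_r$ by either part of Lemma \ref{lem:apriori}. The $\psi_r$ are bounded in $L^1_{\mathrm{loc}}$. So a subsequence converges in $L^1_{\mathrm{loc}}$ and almost everywhere to a plurisubharmonic $\psi\not\equiv-\infty$, which is pluriharmonic if the $\psi_r$ are. Since $u_r(z/e)\leq C$ on $\Omega$, Fatou's lemma gives
\begin{equation}\label{eq:final}
\int(u+\psi)^+d\mu<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use (1) of Lemma \ref{lem:apriori}. By the H\"ormander--Bombieri theorem \cite[Theorems 4.4.4 and 4.4.5]{Hor}, there is a holomorphic $H\not\equiv0$ with $|H|e^{-\psi}\in L^2(\lambda)$. Then $\log^+(|H|e^{-\psi})$ is in $L^p(\lambda)$ for all finite $p$, hence in $L^1(\mu)$. By \eqref{eq:final}, $F=f_0H$ belongs to $N_\alpha$.
\end{proof}

If we use (2) of Lemma \ref{lem:apriori}, then $\psi=\re h$ with $h$ holomorphic, and $f_0e^h\in N_\alpha$. We have thus proved:

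\begin{prop}\label{prop:exact}
If $\kappa\lesssim SL$ on $\omega$ and $\int\rho^{1+\alpha}L\,d\lambda_X<\infty$, then $X$ is the divisor of a function of $N_\alpha$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:log}]
If $p\in M^0_x$, then $|p_j|\leq C-x_j$. As $x+s_je_j\in\partial\omega$, we have $\delta\leq e^{x_j+s_j}$. Therefore $\kappa\lesssim S+\log(e/\rho)$, and Proposition \ref{prop:exact} applies with $L=\log(e/\rho)$.
\end{proof}

\section{Proofs of theorems \ref{thm:class} and \ref{thm:C2}}

\subsection{An obstruction of Lindel\"of type}

For $\beta\in\mathbb N^n$ put $\gamma=\beta+2\cdot\one$. Let $W(\beta)$ be the oscillation of $t$ on the cap
\[
\{x\in\omega:\gamma\cdot x\geq\textstyle\sup_\omega\gamma\cdot x-3\}.
\]
We call $\beta$ \emph{primitive} if its coordinates have greatest common divisor $1$.

\begin{prop}\label{prop:obs}
Let $\alpha\geq0$, and let $\ell\geq1$ be nonincreasing with $\ell(\delta)\lesssim\delta^{-1/2}$ near $0$. Suppose that there are distinct primitive vectors $\beta_k$ such that $\ell(|\beta_k|^{-R})/W(\beta_k)\to0$ for every $R>0$. Then some hypersurface $X$ with $\int\delta^{1+\alpha}\ell(\delta)\,d\lambda_X<\infty$ is not the zero set of any function of $N_\alpha$.
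\end{prop}

\begin{proof}
Fix $\beta$ with $W=W(\beta)$ and $|\beta|$ large. Let $P_\alpha$ be the probability measure proportional to $|z^\beta|\mu_\alpha$. We first show that
\begin{equation}\label{eq:flat}
P_\alpha(s\leq\log|z^\beta|\leq s+1)\lesssim1/W\qquad(s\in\R).
\end{equation}

For $\alpha=1$, the variable $x$ has density proportional to $e^{\gamma\cdot x}$ on $\omega$. Since $\beta\cdot x=\gamma\cdot x-2t(x)$, the cap contains a point $x'$ with $|\beta\cdot x'-s|\geq W/2$. The maps
\[
x\mapsto x+\frac{4i}W(x'-x),\qquad i\in\mathbb N,\quad i\leq W/8,
\]
send $\{x\in\omega:s\leq\beta\cdot x\leq s+1\}$ onto disjoint subsets of $\omega$. Each image has at least $2^{-n}e^{-3}$ times the original probability. This gives \eqref{eq:flat} for $\alpha=1$.

In general write $z=r\zeta$ with $\zeta\in\partial\Omega$. Under $P_\alpha$, the variables $r$ and $\zeta$ are independent, and $\zeta$ has law $P_0$. As $P_1(r^{|\beta|}\geq1/e)\geq1/2$, we get \eqref{eq:flat} for $\alpha=0$. Conditioning on $r$ gives it for all $\alpha$.

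Let $Z=z^\beta/c$, where $c$ is a median of $|z^\beta|$ for $P_\alpha$, and let $m=\int|Z|\,d\mu$. By \eqref{eq:flat},
\begin{equation}\label{eq:median}
P_\alpha(|Z|\leq1)\geq\tfrac12,\qquad P_\alpha(|Z|>e)\geq\tfrac14,\qquad\int\log^+|Z|\,d\mu\lesssim m/W .
\end{equation}
In particular $m\leq2\mu(\overline\Omega)$. Let $z^*\in\partial\Omega$ be a maximum point of $|Z|$. The mean value inequality on a ball of radius $\simeq1/|\beta|$ centered at $(1-1/|\beta|)z^*$ gives, with $R_0=2n+\alpha$,
\begin{equation}\label{eq:sup}
1\leq\sup_\Omega|Z|\lesssim|\beta|^{R_0}m .
\end{equation}

For $|\varepsilon|=1$, let $Y=\{z\in\Omega:\varepsilon Z=1\}$. The mean of $\log|1-\varepsilon Z|$ in $\vartheta$ is $\log^+|Z|$. Green's formula, applied with the power $1+\alpha$ of a smooth positive defining function, therefore gives
\[
\int\delta^{1+\alpha}d\lambda_Y\lesssim\int\log^+|Z|\,d\mu\lesssim m/W .
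\]
Also $\lambda_Y(\Omega)\lesssim|\beta|$, because $Y$ is algebraic of degree $|\beta|$. Splitting at $\delta=|\beta|^{-2R_0-4}$ and using \eqref{eq:sup}, we obtain
\[
\int\delta^{1+\alpha}\ell(\delta)\,d\lambda_Y\lesssim m\,\theta(\beta),\qquad
\theta(\beta)=\frac{\ell(|\beta|^{-2R_0-4})}{W}+\frac1{|\beta|}.
\]
If $\beta$ is primitive, $Y$ is irreducible. Indeed, its dense part $Y\cap\Omega^*$ is the product of a convex set and a coset of a connected torus.

Pass to a subsequence with $\sum k\,\theta(\beta_k)<\infty$, and let $Z_k$ and $m_k$ correspond to $\beta_k$. Put $n_k=\lceil k/m_k\rceil$, so that $k\leq n_km_k\leq k+C$. Choose distinct unimodular numbers $\varepsilon_{k,1},\dots,\varepsilon_{k,n_k}$ with real part $\geq1/2$, and set
\[
X=\bigcup_k\bigcup_{i\leq n_k}\{z\in\Omega:\varepsilon_{k,i}Z_k=1\}.
\]
By \eqref{eq:sup}, $|Z_k|\lesssim|\beta_k|^{R_0}g^{|\beta_k|}$. So the union is locally finite, and $0\notin X$. Moreover $\int\delta^{1+\alpha}\ell(\delta)\,d\lambda_X\lesssim\sum k\,\theta(\beta_k)<\infty$.

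Suppose that $f\in N_\alpha$ has zero set $X$, with multiplicities $l_{k,i}\geq1$. As $f(0)\neq0$, Jensen's inequality shows that $\int\big|\log|f(rz)|\big|\,d\mu$ is bounded for $r<1$.

Fix $k$, and choose $r<r'<1$ with $r^{|\beta_k|}\geq e^{-1/2}$. On $r'\Omega$, $f$ is the product of an exponential and of finitely many factors $(1-\varepsilon_{j,i}Z_j)^{l_{j,i}}$, among which we include those with $j=k$. We compute the Fourier coefficient of index $\beta_k$ of $\log|f|$ on the torus through $z\in r\overline\Omega$. The exponential contributes a constant multiple of $Z_k(z)$. The factors with $j\neq k$ contribute nothing, since $\beta_k\notin\mathbb Z\beta_j$. So the coefficient equals
\[
-\tfrac12\Big(\sum_il_{k,i}\varepsilon_{k,i}\Big)Z_k(z)\big(\min(1,|Z_k(z)|^{-2})-c'\big)
\]
for some constant $c'$. The sum has modulus at least $n_k/2$.

The function $\min(1,|Z_k(rz)|^{-2})$ equals $1$ where $|Z_k(z)|\leq1$, and is at most $1/e$ where $|Z_k(z)|>e$. Whatever $c'$ is, \eqref{eq:median} then gives
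\[
\int\big|\log|f(rz)|\big|\,d\mu\gtrsim n_km_k\geq k .
\]
Since $k$ is arbitrary, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

We write $m_a(x)=e^{2a\cdot x}$, so that $\omega=\{\sum_{a\in\A} m_a<1\}$.

\begin{proof}[Proof of (1)]
By Proposition \ref{prop:exact}, it suffices to show that $\kappa\lesssim S$. Fix $x\in\omega$, and put $y=-x$ and $\varepsilon=1-\sum m_a(x)$. If $p\in M^0_x$, then $\sum m_a\cosh(2a\cdot p)<1$, whence
\begin{equation}\label{eq:ap}
|a\cdot p|\lesssim1+\log^+(\varepsilon/m_a)\qquad(a\in\A).
\end{equation}
For each $j$ we have $\sum m_a(e^{2a_js_j}-1)=\varepsilon$. So some $a$ with $a_j>0$ satisfies $m_a\geq\varepsilon e^{-CS}$. Thus, if $2c=\log(1/\varepsilon)+CS$, every variable occurs in $\A(y,c)$.

The smallest coordinate of $y$ is $\lesssim S$. Indeed, if $\varepsilon\leq1/2$, some $m_a$ is $\gtrsim1$. Otherwise $c\lesssim S$ and $\A(y,c)\neq\emptyset$.

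Let $y'$ be obtained from $y$ by replacing that coordinate with $0$. Then
\[
\A(y,c)\subset\A(y',c)\subset\A(y,c+C'S).
\]
As $\A$ is not resonant, $\one$ is a linear combination of elements of $\A(y',c)$. The coefficients can be taken bounded, since $\A$ has finitely many subsets. By \eqref{eq:ap}, these elements satisfy $|a\cdot p|\lesssim S$. Hence $|t(p)|\lesssim S$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\mathcal B=\A(y,c)$ be as in the definition of resonance. Note that $y\neq0$, since $\A$ spans $\R^n$. Increasing $c$ slightly and rescaling, we may assume that $a\cdot y<1$ on $\mathcal B$ and $a\cdot y>1$ on $\A\setminus\mathcal B$. Choose $p$ orthogonal to $\mathcal B$ with $t(p)\neq0$. Choose $j$ with $y_j=0$, and let $a^0\in\mathcal B$ be a multiple of $e_j$.

For large $T$, put $x=-\frac12(\log T)y-\sigma\one$, where the number $\sigma$ is defined by $\sum_{\mathcal B}m_a(x)=1-1/T$. This number is bounded and depends continuously on $T$. So $m_a=m_a(x)\simeq T^{-a\cdot y}$. It follows that $Tm_a\to\infty$ for $a\in\mathcal B$, and that $x+sp\in\omega$ for $|s|\leq c_0\log T$, with $c_0>0$ fixed.

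By continuity, for every large prime $P$ we can choose $T\simeq P$ with $2T\sum_{\mathcal B}a_jm_a=P+2$. For $a\in\mathcal B\setminus\{a^0\}$ let $k_a=\lceil Tm_a\rceil$. Choose the real number $k_{a^0}=Tm_{a^0}+O(1)$ so that $\gamma=2\sum_{\mathcal B}k_aa$ has $\gamma_j=P+2$.

The other coordinates of $\gamma$ are integers. They tend to infinity, since every variable occurs in $\mathcal B$. Hence $\beta=\gamma-2\cdot\one$ lies in $\mathbb N^n$, with $\beta_j=P$ and $|\beta|\simeq T$. If $y_i>0$, then $0<\beta_i=o(P)$. So $\beta$ is primitive.

Let $x'\in\omega$ and $m_a'=m_a(x')$. Apply $\log r\leq r-1$ to $Tm_a'/k_a$ and to $k_a/(Tm_a)$. This gives
\[
\gamma\cdot(x'-x)=\sum_{\mathcal B}k_a\log\frac{m_a'}{m_a}
\leq\sum_{\mathcal B}\Big(T(m_a'-m_a)+\frac{(k_a-Tm_a)^2}{Tm_a}\Big)\leq1+o(1).
\]
Since $\gamma\cdot p=0$, the whole segment $x+sp$, $|s|\leq c_0\log T$, lies in the cap. Therefore $W(\beta)\gtrsim\log|\beta|$, and Proposition \ref{prop:obs} applies.
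\end{proof}

\subsection{Proof of Theorem \ref{thm:C2}}

Let $\chi$ be smooth and convex on $\R$, with $\chi(y)=0$ for $y\leq-1$ and $\chi(y)=y$ for $y\geq1$. Put $p_k=2^{-k^3}$ and
\[
\psi(y)=\sum_{k\geq1}(p_k-p_{k+1})\chi(y+k^2),\qquad
\varphi(z_2)=\psi(\log|z_2|)+\int_0^{|z_2|^2}e^{-1/r}dr .
\]
On bounded sets, the $k$-th term of $\psi(\log|z_2|)$ has $\mathcal C^j$ norm $O(k^2e^{jk^2}p_k)$. So $\varphi$ is smooth on $\C$. It is radially increasing, and strictly subharmonic away from $0$. Thus
\[
\Omega=\{|z_1|^2+\varphi(z_2)<1\}
\]
is a smoothly bounded pseudoconvex complete Reinhardt domain. It is strictly pseudoconvex outside the circle $\{|z_1|=1,\ z_2=0\}$.

On $I_k=[-k^2+1,-(k-1)^2-1]$ we have $\psi'=p_k$ and $\psi\lesssim k^2p_k$. For $\log|z_2|\in I_k$, the integral in $\varphi$ is $o(p_k)$. Let $\beta_k=(6/p_k-2,1)$, which is primitive, so that $\gamma=(6/p_k,3)$. On $\omega$ we have $2x_1<\log(1-\varphi)\leq-\psi(x_2)$, hence
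\[
\gamma\cdot x\leq3x_2-3\psi(x_2)/p_k .
\]
The right side is concave and constant on $I_k$, so it is maximal there. At the points of $\partial\omega$ with $x_2\in I_k$, the two sides differ by $o(1)$, and $x_1=o(1)$. Hence $W(\beta_k)\geq2k-4$ for large $k$. Proposition \ref{prop:obs}, with $\ell=1$, concludes the proof.\qed

\begin{rem*}
\leavevmode
\begin{enumerate}
\item Our positive results require $\alpha>0$. For $\alpha=0$, the same method would need the estimates of Lemma \ref{lem:CLN} with the non-integrable weight $\rho^{-1}$. We do not know whether Theorem \ref{thm:main}, Theorem \ref{thm:log} and (1) of Theorem \ref{thm:class} hold for $N_0$.
\item Theorem \ref{thm:class} shows that the statement of \cite[Theorem 2.3]{CDM16} depends on more than the type of the domain. The statement of Theorem \ref{thm:main} may well hold in every smoothly bounded pseudoconvex domain. Our proof uses the convexity of $\omega$ in an essential way, and we leave this question open.
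\end{enumerate}
\end{rem*}

\end{document}
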